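\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\renewcommand{\L}{\mathbb{L}}
\def\calB{\mathcal{B}}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calQ{\mathcal{Q}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calZ{\mathcal{Z}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mrk}{\operatorname{mrk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Herm}{\operatorname{Herm}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

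\title{The structure of non-reflexive operator spaces\\ with large minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Meshulam and \v Semrl, a non-reflexive operator space of dimension $n$ has minimal rank at most $2n-2$. De Seguins Pazzis classified the spaces that attain this bound, over fields with more than $n$ elements. Over the same fields, we describe the non-reflexive spaces whose minimal rank merely exceeds $7n/4$. Each of them contains, in small codimension, a compression of a space of Hermitian $2\times 2$ matrices. The entries lie either in an octonion algebra over a finite extension of the ground field, or in an inseparable field extension in characteristic $2$.

This yields the exact maximum of the minimal rank, in every characteristic and for every $n\geq 512$. We also show that, for $n\geq 8$, the cardinality assumption in the theorem of de Seguins Pazzis is needed only to exclude $\F_2$. Over $\F_2$ the bound $2n-2$ is attained for every $n\geq 2$, which answers a question of his.
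\end{abstract}

\section{Introduction}

\subsection{The minimal rank problem}

All vector spaces are finite-dimensional over a field $\K$, and dimensions and ranks are taken over $\K$ unless otherwise stated. Let $\calH$ be a linear subspace of $\calL(U,V)$. Its reflexive closure $\calR(\calH)$ consists of the operators $g$ such that $gx\in\calH x$ for all $x\in U$, and $\calH$ is \textbf{reflexive} if $\calR(\calH)=\calH$. The least rank of a non-zero element of $\calH$ is denoted by $\mrk\calH$. An operator space is \textbf{locally linearly dependent} (LLD) if the kernels of its non-zero elements cover the source space. It is \textbf{non-singular} if its non-zero elements are invertible. When $g\in\calR(\calH)\setminus\calH$, the space $\calH\oplus\K g$ is LLD.

Let $\calH$ be non-reflexive, of dimension $n$. Meshulam and \v Semrl proved that $\mrk\calH\leq 2n-2$ over large fields \cite{MSLAA}, and that $\mrk\calH\leq n$ over algebraically closed ones \cite{MSPAMS}. De Seguins Pazzis settled the case of equality \cite[Theorem 1.1]{LLD1}: if $\#\K>n\geq 3$, if $\calH$ is reduced and if $\mrk\calH\geq 2n-2$, then $\calH$ is equivalent to a hyperplane of the twisted operator space of an LDB division algebra. He then classified these algebras \cite{LDB}. This lowers the bound to $2n-3$ unless $n-1$ is a power of $2$, and unless $n\in\{3,5,9\}$ in characteristic not $2$. Finally, he extended the bound $2n-2$ to all fields, and asked whether $2n-3$ holds over every finite field when $n\geq 3$ \cite{Finite}.

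We show that the algebraic structure found in \cite{LLD1} is already forced by the assumption $\mrk\calH>7n/4$. Two new phenomena occur in this range. The algebra may be defined over an extension of $\K$, and only part of the source and target spaces may be present.

\subsection{The model spaces}

\begin{Def}
A \textbf{special algebra} over $\K$ is a pair $(A,\L)$ of one of the following types.
\begin{itemize}
\item[(O)] $\L$ is a finite extension of $\K$, and $A$ is an octonion division algebra over $\L$, with conjugation $x\mapsto\bar x$.
\item[(R)] $\K$ has characteristic $2$, $A$ is a finite field extension of $\K$, $\L$ is the subfield spanned over $\K$ by the squares of $A$, and $[A:\L]\geq 8$. Here $\bar x:=x$.
\end{itemize}
We write $d:=\dim_\K A$, $t:=[\L:\K]$ and $N(x):=\bar xx\in\L$. The polar form of $N$ is denoted by $N(x,y)$. The center $Z(A)$ is $\L$ in type (O) and $A$ in type (R).
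\end{Def}

Thus $d=8t$ in type (O), and $d=2^kt$ with $k\geq 3$ in type (R). Let $\Herm(A)$ be the space of all operators
$$(u,z)\in A^2\longmapsto(\alpha u+cz,\ \bar cu+\gamma z),\qquad c\in A,\quad \alpha,\gamma\in Z(A).$$
Those with $\alpha,\gamma\in\L$ form the twisted operator space $\calT_A$ of \cite{LLD1}, taken over $\L$. In type (O) the two spaces coincide. By \cite[Propositions 5.4 and 5.5]{LLD1}, and by ordinary linear algebra in type (R):
\begin{itemize}
\item a non-zero element of $\Herm(A)$ has rank $d$ if $\alpha\gamma=N(c)$, and is invertible otherwise;
\item $\dim\calT_A=d+2t$, whereas $\dim\calT_Ax\leq d+t$ for all $x\in A^2$.
\end{itemize}

\begin{Def}
A \textbf{model} is a non-singular hyperplane $\calM$ of an LLD $\K$-subspace of $\Herm(A)$. By the second property above, every non-singular $\K$-subspace of $\calT_A$ of dimension $d+t$ is a model. We call these models \textbf{standard}.

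A \textbf{$\delta$-compression} of $\calM$ is a space $\pi\calM\iota$, where $\iota:U\to A^2$ and $\pi:A^2\to V$ are $\K$-linear maps of rank at least $2d-\delta$.
\end{Def}

If $\delta<d/2$, then $M\mapsto\pi M\iota$ is injective on $\Herm(A)$, since it lowers ranks by at most $2\delta$.

\subsection{Main results}

\begin{theo}\label{main}
Let $\calH$ be an operator space of dimension $n\geq 1$, with $\#\K>n$ and $\mrk\calH>7n/4$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\calH$ is non-reflexive;
\item $\calH$ is a hyperplane of an LLD space;
\item $\calH$ contains a $\delta$-compression of a model $\calM$ over a special algebra, with $0\leq\delta<d/4$.
\end{enumerate}
When they hold, the data in (iii) can be chosen so that
$$d+t\leq\dim\calM\leq n\qquad\text{and}\qquad\mrk\calH=2d-\delta,$$
and so that $\calM$ is standard if $A$ has type (O) or if $\dim\calM=d+t$.
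\end{theo}

The compression in (iii) then has codimension less than $n/8$ in $\calH$. If $n\geq 9$ and $\mrk\calH\geq 2n-2$, the displayed relations force $t=1$, $d=n-1$ and $\delta=0$. So, for $n\geq 9$, the main theorem of \cite{LLD1} is the extreme case of Theorem \ref{main}.

The theorem also shows that every non-reflexive space satisfies $\mrk\calH\leq 7n/4$ if $\#\K>n$ and $\K$ carries no special algebra, as happens for $p$-adic fields. Over the reals, this bound holds for all $n\neq 9$. In general we obtain the following optimal bounds.

\begin{cor}\label{exact}
Let $\mu_p(n)$ be the greatest minimal rank of an $n$-dimensional non-reflexive space over a field of characteristic $p$ with more than $n$ elements. Set
$$m_p(n):=16\Bigl\lfloor\frac n9\Bigr\rfloor\quad(p\neq 2),\qquad
m_2(n):=\max_{k\geq 3}\,2^{k+1}\Bigl\lfloor\frac{n}{2^k+1}\Bigr\rfloor.$$
Then $m_p(n)\leq\mu_p(n)\leq\max\bigl(m_p(n),7n/4\bigr)$ for all $n\geq 2$. In particular, $\mu_p(n)=m_p(n)$ for all $n\geq 512$, and for all $n\geq 228$ if $p=2$.
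\end{cor}

Our last result concerns the cardinality assumption.

\begin{theo}\label{finite}
\begin{enumerate}[(a)]
\item For every $n\geq 2$, there is a reduced non-reflexive space over $\F_2$ with dimension $n$ and minimal rank $2n-2$.
\item Over every other finite field, a non-reflexive space of dimension $n\geq 8$ has minimal rank at most $2n-3$.
\end{enumerate}
\end{theo}

Point (a) answers the question of \cite{Finite} in the negative. LDB division algebras over finite fields have dimension at most $2$. Hence, for each $n\geq 8$, Theorem 1.1 of \cite{LLD1} holds over $\K$ if and only if $\K\neq\F_2$.

We do not know the best constant in Theorem \ref{main}. The quaternionic example of \cite{LLD1}, with $n=5$ and minimal rank $8$, shows that it is at least $8/5$.

\subsection{Structure of the article}

Section \ref{prelim} collects some lemmas. In Section \ref{tangent}, we expand to the second order the operator that annihilates a generic vector. In Section \ref{local}, we show that the resulting data come from a special algebra. Section \ref{global} glues these local descriptions and proves Theorem \ref{main}. Corollary \ref{exact} and Theorem \ref{finite} are proved in Section \ref{last}.

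The idea of differentiating the annihilating operator is due to Meshulam and \v Semrl \cite{MSPAMS}. Our second-order term is a second fundamental form. Clifford modules and linear syzygies were used by Landsberg to study such forms in other problems \cite{La1,La2}. Clifford algebras are also the main tool of \cite{LDB}, whose classification we use.

\section{Preliminary results}\label{prelim}

\subsection{Results on operator spaces}

We use four known facts, all of which are proved in \cite[Sections 2--4]{LLD1}.
\begin{enumerate}[(F1)]
\item (Flanders \cite{Fl}.) If $f$ has the greatest rank in an operator space and $\#\K>\rk f$, then every operator of the space maps $\Ker f$ into $\im f$.
\item If $x$ maximizes $\dim\calS x$ and $\#\K>\dim\calS x$, then every $f\in\calS$ with $fx=0$ satisfies $\im f\subset\calS x$. In particular, an LLD space of dimension $n\leq\#\K$ has minimal rank less than $n$ (Bre\v sar and \v Semrl \cite{BS}).
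\item An LLD space of dimension at most $\#\K$ remains LLD after any extension of scalars.
\item Over an infinite field, a space $\calB$ with $\mrk\calB>2\dim\calB$ is reflexive \cite{MSLAA}.
\end{enumerate}

For a space $T$ of operators and a subspace $X$ of their source, $TX$ denotes the span of all the vectors $sx$ with $s\in T$ and $x\in X$.

\begin{lemma}\label{half}
Let $T\subset\calL(E,F)$ be a non-singular space, with $\dim E=\dim F=d$, and let $X$ be a subspace of $E$.
\begin{enumerate}[(a)]
\item If $\codim X<\dim T$, then $TX=F$.
\item If $\dim T>d/2$ and $\dim TX\leq\dim X$, then $X=\{0\}$ or $X=E$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a non-zero linear form $\lambda$ vanishes on $TX$, then $s\mapsto\lambda\circ s$ embeds $T$ in the annihilator of $X$. This proves (a). In (b), if $X\neq\{0\}$, then $\dim X\geq\dim TX\geq\dim T>d/2$, and (a) applies.
\end{proof}

\subsection{Large subspaces of a special algebra}

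Let $(A,\L)$ be a special algebra, and let $L_w$ denote left multiplication by $w$. We have $L_{\bar w}L_w=N(w)$, and hence $L_{\bar w}L_v+L_{\bar v}L_w=N(w,v)$. Consequently, for $w\neq 0$,
\begin{align}
(L_w^{-1}L_v)^2&=-N(v)/N(w)&&\text{if $v,w$ are orthogonal,}\label{square}\\
L_vL_w^{-1}L_{v'}&=-L_{v'}L_w^{-1}L_v&&\text{if $v,v',w$ are pairwise orthogonal.}\label{anti}
\end{align}
Call a $\K$-subspace $T$ of $A$ \textbf{large} if $\dim T>3d/4$ in type (O), and if $\dim T>d/2$ in type (R).

\begin{lemma}\label{large}
Let $T$ be a large subspace of $A$.
\begin{enumerate}[(a)]
\item The operators $L_w^{-1}L_v$, for $v,w\in T$ with $w\neq 0$, generate the $\K$-algebra $\End_{Z(A)}(A)$. So do the operators $L_vL_w^{-1}$.
\item If $\xi,\eta\in\End_\K(A)$ satisfy $L_w\xi+\eta L_{\bar w}=0$ for all $w\in T$, then $\xi=L_{\bar c}$ and $\eta=L_c$ for some $c\in A$.
\end{enumerate}
\end{lemma}

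\begin{proof}
The two algebras in (a) are conjugate under $L_w$, for any non-zero $w\in T$, so it suffices to treat the first. The assumption in (b) gives
\begin{equation}\label{inter}
\eta=-L_w\xi L_{\bar w}^{-1}\quad\text{and}\quad L_w^{-1}L_v\,\xi=\xi\,L_{\bar w}^{-1}L_{\bar v}\qquad(v,w\in T,\ w\neq 0).
\end{equation}
In type (R), the quotients $v/w$ generate a subfield of dimension greater than $d/2$, which must be $A$. Both statements follow.

In type (O), fix a non-zero $w\in T$. The space $T\cap w^\perp$ has dimension greater than $d/2$. For every non-zero $\K$-linear form $\lambda$ on $\L$, the bilinear form $\lambda(N(-,-))$ is non-degenerate on $A$, so it does not vanish on $T\cap w^\perp$. Hence the scalars in \eqref{square}, for $v\in T\cap w^\perp$, span $\L$ over $\K$.

The algebra in (a) therefore contains $\L$, and we may replace $T$ by $\L T$. This space contains an $\L$-hyperplane $c_0^\perp$. In $c_0^\perp$, choose a non-degenerate $\L$-subspace $E$ of dimension $6$ and a non-zero vector $w$ orthogonal to $E$. By \eqref{square}, the operators $L_w^{-1}L_v$ with $v\in E$ generate an image of a central simple Clifford algebra of dimension $64$ over $\L$. This proves (a).

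For (b), relations \eqref{square} and \eqref{inter} show that $\xi$ and $\eta$ are $\L$-linear. So \eqref{inter} holds for $v,w\in c_0^\perp$. It also holds there for the pair $(L_{\bar c_0},L_{c_0})$. By (a), $\xi L_{\bar c_0}^{-1}$ is a scalar $\ell\in\L$, and $c:=\ell c_0$ is suitable.
\end{proof}

\section{The tangent spaces of a minimal LLD space}\label{tangent}

Until the end of Section \ref{hermitian}, the field $\K$ is infinite. We fix a minimal LLD space $\calS\subset\calL(U,V)$ of dimension $n+1$, and a hyperplane $\calH$ of it with $\mrk\calH>7n/4$.

Choose $g_0\in\calS\setminus\calH$. Since $\calH$ is not LLD, we have $\dim\calS x=n$ on a non-empty Zariski-open subset of $U$. For such $x$, (F2) shows that no non-zero element of $\calH$ annihilates $x$. So exactly one $f_x\in g_0+\calH$ does, and $x\mapsto f_x$ is a regular map by Cramer's rule.

Let $d$ be the greatest rank of the operators $f_x$, and let $\Omega$ be the open set on which it is attained. Set
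$$\calZ:=\{f_x\mid x\in\Omega\},\qquad e:=n-d,\qquad\delta:=2d-\mrk\calH.$$
Our assumption on $\calH$ now reads
\begin{equation}\label{key}
d>7e+4\delta.
\end{equation}
When $x$ ranges over a non-empty open subset of $\Omega$, the span of the $f_x$ is LLD by density. Hence it equals $\calS$.

For $f\in\calZ$, set
$$I_f:=\im f,\qquad T_f:=\{s\in\calS\mid s(\Ker f)\subset I_f\},\qquad W_f:=T_f\cap\calH,$$
so that $T_f=W_f\oplus\K f$. Each $s\in\calS$ induces a map $c(s):\Ker f\to V/I_f$, and $T_f=\Ker c$. Each $w\in T_f$ induces maps
$$a(w):\Ker f\to I_f,\ \ z\mapsto wz,\qquad b(w):I_f\to V/I_f,\ \ fx'\mapsto wx'\bmod I_f.$$

\begin{lemma}\label{tangentlemma}
Let $x\in\Omega$ and $f=f_x$.
\begin{enumerate}[(a)]
\item The map $w\mapsto wx$ is an isomorphism from $W_f$ onto $I_f$. The space $c(\calS)$ has dimension $e$, and evaluation at $x$ is injective on it.
\item $b(w)a(w)\in c(\calS)$ for all $w\in W_f$.
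\item For every non-zero $w\in W_f$, the maps $a(w)$ and $b(w)$ have rank at least $d-\delta$. In particular, $\delta\geq 0$.
\item If $v\in\bigcap_{g\in\calZ}I_g$, then $b(w)v=0$ for all $w\in W_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x'\in U$, expand $f_{x+\varepsilon x'}=f+\varepsilon w+\varepsilon^2s+\cdots$, with $w,s\in\calH$. This operator has rank $d$ over $\K((\varepsilon))$. Choose bases in which $f=\left[\begin{smallmatrix}I_d&0\\0&0\end{smallmatrix}\right]$. The Schur complement of the upper-left block vanishes. At orders $1$ and $2$, this gives
$$c(w)=0\qquad\text{and}\qquad c(s)=b(w)a(w).$$
Moreover, $f_{x+\varepsilon x'}(x+\varepsilon x')=0$ gives $wx=-fx'$. Hence $W_fx=I_f$. As evaluation at $x$ is injective on $\calH$, we obtain the isomorphism in (a). We also see that every $w\in W_f$ arises from some $x'$, which yields (b).

If $s'\in\calS$ and $s'x\in I_f=W_fx$, then $s'\in W_f+\K f=T_f$. This completes (a). Point (c) holds because $\rk w\leq d+\rk a(w)$ and $\rk w\leq d+\rk b(w)$.

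In (d), appending the column $v$ to $f_{x+\varepsilon x'}$ does not raise its rank. The first-order term of the Schur complement in that column is $-b(w)v$.
\end{proof}

\section{The local structure theorem}\label{local}

The next result applies at every $f\in\calZ$, by Lemma \ref{tangentlemma}.

\begin{prop}\label{localprop}
Let $W,I,B,C$ be vector spaces with $\dim W=\dim I=d$. Let $a:W\to\calL(B,I)$ and $b:W\to\calL(I,C)$ be linear maps, let $z_0\in B$, and let $e,\delta\geq 0$ satisfy \eqref{key}. Assume that:
\begin{enumerate}[(A)]
\item $w\mapsto a(w)z_0$ is bijective;
\item $a(w)$ and $b(w)$ have rank at least $d-\delta$ for all $w\neq 0$;
\item the operators $q(w):=b(w)a(w)$ span a space $\calN$ of dimension at most $e$, on which evaluation at $z_0$ is injective.
\end{enumerate}
Then $W$ and $I$ can each be identified with one special algebra $A$, with $t\leq e$, in such a way that
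$$a(w)z=w\cdot i(z)\qquad\text{and}\qquad b(w)u=p(\bar wu)$$
for some linear maps $i:B\to A$ and $p:A\to C$ of rank at least $d-\delta$.
\end{prop}

The bound on the ranks of $i$ and $p$ follows from (B) once the formulas are known.

\subsection{Orthogonality and anticommutation}

Use (A) to identify $I$ with $W$ for the time being. Let $\Phi$ be the space of the endomorphisms $w\mapsto a(w)z$ of $W$, for $z\in B$. It contains the identity, which we denote by $1$. Let $\Psi$ be the space of the bilinear forms $(w,u)\mapsto y(b(w)u)$, for $y\in C^*$. By (B),
\begin{equation}\label{transitive}
\dim\Phi w\geq d-\delta\quad\text{and}\quad\dim\{\psi(w,-)\mid\psi\in\Psi\}\geq d-\delta\qquad(w\neq 0).
\end{equation}
In particular, $\Phi$ and $\Psi$ have dimension at least $d-\delta$.

For a bilinear form $\psi$ and an endomorphism $\theta$, let $\kappa(\psi,\theta)$ be the quadratic form $w\mapsto\psi(w,\theta w)$. The space $\calQ:=\{\lambda\circ q\mid\lambda\in\calN^*\}$ has dimension at most $e$ and contains $\kappa(\Psi,\Phi)$. Hence, for $\varphi\in\Phi$ and $\psi\in\Psi$, the subspaces
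$$\Psi_\varphi:=\{\psi'\in\Psi\mid\kappa(\psi',\varphi)=0\},\qquad\Phi_\psi:=\{\varphi'\in\Phi\mid\kappa(\psi,\varphi')=0\}$$
have codimension at most $e$. By (C),
\begin{equation}\label{onto}
\calQ=\{\kappa(\psi,1)\mid\psi\in\Psi\}.
\end{equation}

\begin{claim}\label{c1}
\begin{enumerate}[(a)]
\item The space $\Phi$ is non-singular.
\item Let $\chi$ be a bilinear form such that $\kappa(\chi,-)$ vanishes on a subspace of $\Phi$ of dimension greater than $d/2$. Then $\chi$ is zero or non-degenerate. This applies to every $\chi\in\Psi$.
\item Let $\theta$ be an endomorphism such that $\kappa(-,\theta)$ vanishes on a subspace of $\Psi$ of dimension greater than $d/2$. Then $\theta$ is zero or invertible.
\end{enumerate}
\end{claim}

\begin{proof}
If $\kappa(\psi,\theta)=0$, then $\psi(w,\theta w')=-\psi(w',\theta w)$, and so $\psi(\Ker\theta,\im\theta)=0$.

Suppose that $\varphi\in\Phi$ is singular and non-zero. Applying \eqref{transitive} to a non-zero vector of $\Ker\varphi$ and using $\Psi_\varphi$, we get $\rk\varphi\leq\delta+e$. Applying it to a non-zero vector of $\im\varphi$ and using the alternating forms of $\Psi_1\cap\Psi_\varphi$, we get $\dim\Ker\varphi\leq\delta+2e$. This contradicts \eqref{key}, and proves (a).

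In (b), the given subspace maps the left kernel of $\chi$ into its right kernel. In (c), the operators $w\mapsto\psi(w,-)$ from the given subspace map $\Ker\theta$ into the annihilator of $\im\theta$. In both cases Lemma \ref{half}(b) applies.
\end{proof}

Write $w\perp w'$ when the polar map of $q$ vanishes at $(w,w')$. For a given $w$, this amounts to at most $e$ linear conditions on $w'$. We have the exchange rule
\begin{equation}\label{exchange}
w\perp w'\ \Longrightarrow\ \psi(w,\varphi w')=-\psi(w',\varphi w)\qquad(\psi\in\Psi,\ \varphi\in\Phi).
\end{equation}
Fix $w_0\neq 0$ and set $\Phi^0:=\{\varphi\in\Phi\mid\varphi w_0\perp w_0\}$. Then
\begin{equation}\label{dimPhi0}
\dim\Phi^0\geq d-\delta-e>3d/4.
\end{equation}
We write $\{\theta,\theta'\}:=\theta\theta'+\theta'\theta$ and $[\theta,\theta']:=\theta\theta'-\theta'\theta$.

\begin{claim}\label{c2}
For $\varphi_1,\varphi_2\in\Phi^0$, one has $\varphi_1w_0\perp\varphi_2w_0$ if and only if $\{\varphi_1,\varphi_2\}=0$.
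\end{claim}

\begin{proof}
Set $w_j:=\varphi_jw_0$ and $k:=\{\varphi_1,\varphi_2\}w_0=\varphi_1w_2+\varphi_2w_1$. By \eqref{exchange},
$$\psi(w_0,k)=-\psi(w_2,w_1)-\psi(w_1,w_2)\qquad(\psi\in\Psi).$$
In view of \eqref{onto}, $k=0$ implies $w_1\perp w_2$.

Conversely, assume that $w_1\perp w_2$. Let $\Psi'$ be the space of those $\psi\in\Psi$ for which there exist $\psi_1,\psi_2\in\Psi$ with $\psi(w_j,-)=\psi_j(w_0,-)$. By \eqref{transitive}, $\dim\Psi'\geq d-3\delta$. Let $W'$ be the space of the vectors $v=\varphi w_0$, with $\varphi\in\Phi$, that are orthogonal to $w_0$, $w_1$ and $w_2$. Its codimension is at most $\delta+3e$. For such $\psi$ and $v$, repeated use of \eqref{exchange} gives
\begin{align*}
\psi(v,\varphi_1w_2)&=-\psi(w_2,\varphi_1v)=-\psi_2(w_0,\varphi_1v)=\psi_2(v,w_1)\\
&=-\psi_2(w_1,\varphi w_0)=\psi_2(w_0,\varphi w_1)=\psi(w_2,\varphi w_1).
\end{align*}
Likewise, $\psi(v,\varphi_2w_1)=\psi(w_1,\varphi w_2)$. As $w_1\perp w_2$, adding the two identities yields $\psi(v,k)=0$. If $k$ were non-zero, then $\psi\mapsto\psi(-,k)$ would embed $\Psi'$ in the annihilator of $W'$, by Claim \ref{c1}(b). This would give $d-3\delta\leq\delta+3e$, contradicting \eqref{key}. Thus $k=0$, and $\{\varphi_1,\varphi_2\}$ is singular.

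Finally, the space $\Psi_1\cap\Psi_{\varphi_1}\cap\Psi_{\varphi_2}$ has dimension at least $d-\delta-3e>d/2$. Each $\psi$ in it is alternating and makes $\varphi_1$ and $\varphi_2$ self-adjoint. Therefore
$$\psi(w,\{\varphi_1,\varphi_2\}w)=\psi(\varphi_1w,\varphi_2w)+\psi(\varphi_2w,\varphi_1w)=0\qquad(w\in W).$$
Claim \ref{c1}(c) shows that $\{\varphi_1,\varphi_2\}=0$.
\end{proof}

Let $\calB$ be the space of the polar forms of the elements of $\calQ$.

\begin{claim}\label{c3}
Every non-zero form in $\calB$ is non-degenerate.
\end{claim}

\begin{proof}
By \eqref{onto}, such a form is $\beta(w,w')=\psi(w,w')+\psi(w',w)$ for some $\psi\in\Psi$. Choose a non-zero $\varphi_0\in\Phi^0\cap\Phi_\psi$. The elements $\varphi\in\Phi^0\cap\Phi_\psi$ with $\varphi w_0\perp\varphi_0w_0$ form a space of dimension at least $d-\delta-3e>d/2$. For such $\varphi$, Claim \ref{c2} gives $\theta:=\varphi_0^{-1}\varphi=-\varphi\varphi_0^{-1}$. Hence, for all $v,w$,
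$$\psi(\theta w,\varphi_0v)=-\psi(v,\varphi w)=\psi(w,\varphi v)=-\psi(w,\theta\varphi_0v).$$
So $\theta$ is skew-adjoint for $\beta$, and it stabilizes the radical of $\beta$. Lemma \ref{half}(b) concludes the proof.
\end{proof}

\subsection{The case $\calB=\{0\}$}

Here any two vectors are orthogonal, and $\Phi^0=\Phi$. By Claim \ref{c2}, $\{1,1\}=0$, so $\K$ has characteristic $2$. By the same claim, the elements of $\Phi$ commute. The algebra $A$ they generate acts irreducibly on $W$, by Lemma \ref{half}(b). So $A$ is a field, and $\theta\mapsto\theta w_0$ identifies it with $W$. This gives $a(w)z=w\cdot i(z)$, with $i(z):=a(1)z$.

By \eqref{exchange}, $\psi(w,\varphi u)=\psi(u,\varphi w)=\psi(\varphi w,u)$ for all $\psi\in\Psi$ and $\varphi\in\Phi$. Thus all the elements of $A$ are self-adjoint for $\psi$, and $\psi(w,u)=\psi(1,wu)$. Hence $b(w)u=p(wu)$, with $p:=b(1)$.

Let $\L$ be the $\K$-span of the squares of $A$. Then $\calN=\{p\,L_\nu\,i\mid\nu\in\L\}$. As $d>2\delta$, the map $\nu\mapsto p\,L_\nu\,i$ is injective. So $t\leq e$, and $[A:\L]>7$ by \eqref{key}. Therefore $(A,\L)$ is special of type (R), and Proposition \ref{localprop} holds in this case.

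\subsection{The case $\calB\neq\{0\}$}

The algebra generated by $\Phi^0$ acts irreducibly on $W$, by Lemma \ref{half}(b). So its center $\L$ is a field. Set $t:=[\L:\K]$ and $M:=\L\Phi^0$. We restrict the forms of $\calB$ to $\Phi^0$ through the injection $\varphi\mapsto\varphi w_0$.

\begin{claim}\label{c4}
For every linear form $\lambda$ on $\End_\K(W)$, the bilinear form $\lambda(\{-,-\})$ on $\Phi^0$ is the restriction of a unique element of $\calB$. Moreover, $\theta^2\in\L$ for all $\theta\in M$.
\end{claim}

\begin{proof}
By Claim \ref{c3}, the restriction of a non-zero element of $\calB$ has rank at least $d-2(\delta+e)>2e$. By (F4), these restrictions form a reflexive subspace of $\calL(\Phi^0,(\Phi^0)^*)$. By Claim \ref{c2}, $\lambda(\{\varphi,-\})$ vanishes wherever all the forms $\beta(\varphi,-)$ with $\beta\in\calB$ do, and so it is one of them. The first statement follows.

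Fix $\lambda$. By the first statement, there is a linear map $\varphi\mapsto\beta_\varphi$ from $\Phi^0$ to $\calB$ such that
$$\beta_\varphi(\varphi',\varphi'')=\lambda\bigl([\varphi,\{\varphi',\varphi''\}]\bigr).$$
Its kernel has dimension at least $d-\delta-2e>d/2$. The identity
$$[\varphi,\{\varphi',\varphi''\}]+[\varphi',\{\varphi'',\varphi\}]+[\varphi'',\{\varphi,\varphi'\}]=0$$
shows that this kernel is totally isotropic for every $\beta_\varphi$. Hence $\beta_\varphi=0$, by Claim \ref{c3}. Since $\lambda$ is arbitrary, $\{\varphi',\varphi''\}\in\L$ for all $\varphi',\varphi''\in\Phi^0$. Finally, $[\varphi^2,\varphi']=[\varphi,\{\varphi,\varphi'\}]=0$, so $\varphi^2\in\L$ for all $\varphi\in\Phi^0$.
\end{proof}

Thus $\theta\mapsto\theta^2$ is a quadratic form on the $\L$-space $M$, with polar form $\{-,-\}$.

\begin{claim}\label{c5}
One has $\dim_\L M=7$, $\dim_\L W=8$ and $t\leq e$. The space $M$ is non-singular. The radical of $\{-,-\}$ on $M$ is $\L$ in characteristic $2$, and is zero otherwise.
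\end{claim}

\begin{proof}
Let $m:=\dim_\L M$ and $r:=\dim_\L W$, and let $\rho$ be the rank of $\{-,-\}$ over $\L$. Choose $\varphi_1,\dots,\varphi_\rho\in\Phi^0$ spanning a complement of the radical. By Claim \ref{c2}, the elements of $\Phi^0$ that anticommute with all the $\varphi_j$ form a subspace $X$ of codimension at most $\rho e$. It lies in the radical, so $Xw_0\perp\Phi^0w_0$ by Claim \ref{c2} again. As $\calB$ contains a non-degenerate form, we get
$$2(d-\delta-e)-\rho e\leq\dim X+\dim\Phi^0\leq d.$$
With \eqref{key}, this yields $m\geq\rho\geq 6$.

In characteristic not $2$, an element of the radical has square zero and its kernel is stable under $\Phi^0$, so it is zero. In characteristic $2$, it commutes with $\Phi^0$, so it belongs to $\L$; moreover $\rho$ is even. In both cases $M$ has a non-degenerate subspace of dimension $2\lfloor m/2\rfloor$. The Clifford algebra of this subspace is central simple and acts on $W$, so $2^{\lfloor m/2\rfloor}$ divides $r$. On the other hand, $r<4m/3$ by \eqref{dimPhi0}. As $m\geq 6$, the only possibility is $(m,r)=(7,8)$. The description of the radical follows.

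Now \eqref{dimPhi0} shows that $\Phi^0$ has codimension less than $t$ in $M$. It therefore meets every $\L$-line of $M$ non-trivially, and so $M$ is non-singular. For a non-zero $\K$-linear form $\lambda$ on $\L$, the form $\lambda(\{-,-\})$ has rank at least $6t$ on $M$, so it is non-zero on $\Phi^0$. Claim \ref{c4} then gives $t\leq\dim\calB\leq e$.
\end{proof}

Next, we enlarge $M$ to an $8$-dimensional $\L$-subspace $M'$ of $\End_\L(W)$. It will carry a linear involution $\theta\mapsto\bar\theta$ and a non-degenerate quadratic form $\nu$ such that $\theta\bar\theta=\bar\theta\theta=\nu(\theta)$.

In characteristic not $2$, take $M':=\L\oplus M$ and $\overline{\alpha+\varphi}:=\alpha-\varphi$.

In characteristic $2$, write $M=\L\oplus M_0$, choose a symplectic basis $(x_j,y_j)_{1\leq j\leq 3}$ of $M_0$, and set $\omega:=\sum_jx_jy_j$. The Clifford relations give $\omega^2+\omega\in\L$, and $\{\omega,\varphi\}=\varphi$ for all $\varphi\in M_0$. Take $M':=M\oplus\L\omega$. For $\theta=\alpha+\beta\omega+\varphi$, with $\alpha,\beta\in\L$ and $\varphi\in M_0$, set $\bar\theta:=\theta+\beta$. Then
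$$\nu(\theta)=\alpha^2+\alpha\beta+\beta^2(\omega^2+\omega)+\varphi^2,$$
which is non-degenerate.

The form $\nu$ is anisotropic. Indeed, suppose that $\nu(\theta)=0$ with $\theta\neq 0$. By non-degeneracy, $\bar\theta\theta'+\bar\theta'\theta=1$ for some $\theta'\in M'$. After exchanging $\theta$ and $\bar\theta$ if necessary, we thus have $\dim_\L\Ker\bar\theta\leq 4$. As $\theta\bar\theta=0$, there is a non-zero $w\in\Ker\theta$. Every $\varphi\in M$ that is $\nu$-orthogonal to $\theta$ satisfies $\bar\theta\varphi w=-\bar\varphi\theta w=0$. Since $M$ is non-singular, this gives $\dim_\L\Ker\bar\theta\geq 6$, a contradiction.

Identify $M'$ with $W$ by $\theta\mapsto\theta w_0$. The laws $\theta\star w:=\theta w$ and $\theta\bullet w:=\bar\theta w$ now define an LDB division algebra over $\L$, whose quadratic form $\nu$ is non-degenerate. By \cite[Theorem 1.1]{LDB}, such an algebra is isotopic to a Hurwitz division algebra, here an octonion algebra $A$. Composing the isotopy with the conjugation of $A$, we get $\L$-linear bijections $\sigma,\tau:W\to A$ and $j:M'\to A$ such that
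\begin{equation}\label{isotopy}
\tau(\theta w)=\sigma(w)\,j(\theta)\qquad(\theta\in M',\ w\in W).
\end{equation}

\begin{claim}\label{c6}
One has $\Phi\subset M'$. Every element of $\Psi$ has the form
$$\psi_\lambda(w,u):=\lambda\bigl(\overline{\sigma(w)}\,\tau(u)\bigr)$$
for some $\K$-linear form $\lambda$ on $A$.
\end{claim}

\begin{proof}
For $\theta\in M'$, we have $\kappa(\psi_\lambda,\theta)(w)=\lambda\bigl(N(\sigma w)j(\theta)\bigr)$. These quadratic forms lie in a space $\calQ'$ of dimension $t$, and $\dim(\calQ+\calQ')\leq 2e$.

Given $\psi\in\Psi$, choose $\lambda$ with $\psi_\lambda(w_0,-)=\psi(w_0,-)$. The form $\psi-\psi_\lambda$ is degenerate, and $\kappa(\psi-\psi_\lambda,-)$ vanishes on a subspace of $\Phi^0$ of dimension at least $d-\delta-3e>d/2$. So $\psi=\psi_\lambda$, by Claim \ref{c1}(b).

Given $\varphi\in\Phi$, choose $\theta\in M'$ with $\theta w_0=\varphi w_0$. Then $\kappa(-,\varphi-\theta)$ maps $\Psi$ into $\calQ+\calQ'$. So $\varphi=\theta$, by Claim \ref{c1}(c).
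\end{proof}

Finally, identify $W$ with $A$ by $\sigma$, and $I$ with $A$ by $\tau$. Claim \ref{c6} and \eqref{isotopy} give the required formulas, with $i:=a(1)$ and $p:=b(1)$. This completes the proof of Proposition \ref{localprop}.

\section{Proof of the classification theorem}\label{global}

We return to the setting of Section \ref{tangent}. For each $f\in\calZ$, Proposition \ref{localprop} identifies $T_f/\K f\simeq W_f$ and $I_f$ with a special algebra $A_f$. Let $B_f$ and $C_f$ be two more copies of $A_f$. For $w\in T_f$, let
$$a_f(w):B_f\to I_f\qquad\text{and}\qquad b_f(w):I_f\to C_f$$
be left multiplication by the class of $w$ and by its conjugate, respectively. We have maps $i_f:\Ker f\to B_f$ and $p_f:C_f\to V/I_f$, of rank at least $d-\delta$, such that
\begin{equation}\label{localform}
wz=a_f(w)\,i_fz\quad(z\in\Ker f),\qquad wx\bmod I_f=p_f\,b_f(w)\,fx\quad(x\in U).
\end{equation}
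As $p_f\neq 0$, Lemma \ref{tangentlemma}(d) yields
\begin{equation}\label{nocommon}
\bigcap_{f\in\calZ}I_f=\{0\}.
\end{equation}
If $f,g\in\calZ$ are distinct, then $f-g\in\calH$, so $\rk(f-g)\geq 2d-\delta$. Moreover $g\notin T_f$. Otherwise Lemma \ref{tangentlemma}(c), applied to $g-f\in W_f$, would give $\rk g\geq 2(d-\delta)>d$.

A \textbf{$T$-module} is a pair of spaces $(X_1,X_2)$ with a linear map $T\to\calL(X_1,X_2)$. Morphisms are pairs of linear maps that commute with the action of $T$. For $T\subset T_f$, the maps $a_f$ and $b_f$ define modules
$$X^f:=(B_f,I_f)\qquad\text{and}\qquad Y^f:=(I_f,C_f).$$
If $f\notin T$, the non-zero elements of $T$ act bijectively on both. If $T\subset T_f\cap T_g$ contains neither $f$ nor $g$ and $\dim T>d/2$, then \emph{every morphism $X^f\to Y^g$ is zero or an isomorphism}. This follows from Lemma \ref{half}(b), applied to its kernel.

\subsection{The extension lemma}

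\begin{lemma}\label{extension}
Let $f,g\in\calZ$ be distinct, and set $T:=T_f\cap T_g$. There is an isomorphism of $T$-modules $J_{gf}=(P_{gf},R_{gf}):X^f\to Y^g$ such that
\begin{equation}\label{PR}
P_{gf}\,i_fz=gz\quad(z\in\Ker f),\qquad p_gR_{gf}\,u=u\bmod I_g\quad(u\in I_f).
\end{equation}
\end{lemma}

\begin{proof}
Write $X^f=(X_1,X_2)$ and $Y^g=(Y_1,Y_2)$, and let $T$ act on their direct sum. We have $\dim T\geq d+1-e>4e+3\delta$. Call two elements of $T$ orthogonal if they are so in both $A_f$ and $A_g$. Each space $w^\perp$ has codimension at most $2e$ in $T$. By \eqref{anti}, $vw^{-1}v'=-v'w^{-1}v$ whenever $v,v',w$ are pairwise orthogonal and $w\neq 0$. Set
\begin{align*}
\Gamma_1&:=\{(i_fz,gz)\mid z\in\Ker f\}\subset X_1\oplus Y_1,\\
\Gamma_2&:=\{(u,y)\mid p_gy=u\bmod I_g\}\subset X_2\oplus Y_2.
\end{align*}
These spaces have three properties. First, $T\Gamma_1\subset\Gamma_2$, by \eqref{localform}. Second, the projection of $\Gamma_1$ to $X_1$ has codimension at most $\delta$. Third, $\dim(\Gamma_2\cap Y_2)\leq\delta$. In particular, $\dim\Gamma_2-\dim\Gamma_1\leq 2\delta$.

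\emph{Step 1: if $w\neq 0$ and $v\perp w$, then $(w\Gamma_1+v\Gamma_1)\cap Y_2=\{0\}$.}
Let $y=w\gamma+v\gamma'$ lie in this intersection. The elements $v'\in T$ that are orthogonal to $w$ and $v$ and satisfy $v'\gamma'\in w\Gamma_1$ form a space of dimension at least $\dim T-4e-2\delta>\delta$. For each of them,
$$v'w^{-1}y=v'\gamma-vw^{-1}v'\gamma'\in\Gamma_2\cap Y_2.$$
So $v'\mapsto v'w^{-1}y$ is not injective, which forces $y=0$.

\emph{Step 2: $T\Gamma_1$ is the graph of a linear map $R:X_2\to Y_2$.}
Fix $w\neq 0$. Each $v\in w^\perp$ induces a map $\Gamma_1\to\Gamma_2/w\Gamma_1$. By Step 1, its rank is at most $d-\dim\Gamma_1\leq\delta$. Take $v$ and $v'$ for which this rank is greatest, and let $\Gamma'$ be the intersection of the two kernels. By (F1), the space $w^\perp\Gamma'$ lies in both $w\Gamma_1+v\Gamma_1$ and $w\Gamma_1+v'\Gamma_1$. The projection of $\Gamma'$ to $X_1$ has codimension at most $3\delta<\dim w^\perp$, so $w^\perp\Gamma'$ projects onto $X_2$ by Lemma \ref{half}(a). By Step 1, the three spaces are equal to one graph $G_w$ over $X_2$.

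The elements $v$ of greatest rank span $w^\perp$. Hence $G_w=(\K w+w^\perp)\Gamma_1$. For another $w'\neq 0$, both $G_w$ and $G_{w'}$ contain $(w^\perp\cap w'^\perp)\Gamma_1$, which projects onto $X_2$. So $G_w$ does not depend on $w$, and it equals $G:=T\Gamma_1$.

\emph{Step 3: $w^{-1}G$ does not depend on $w\neq 0$.}
Consider the transposed modules, with the roles of $X$ and $Y$ exchanged. The annihilators of $G$ and of $\Gamma_1$ have the same three properties as $\Gamma_1$ and $\Gamma_2$, and the anticommutation rule survives transposition. So Step 1 applies to them. For non-zero orthogonal $v$ and $w$, it shows that the annihilators of $w^{-1}G$ and $v^{-1}G$ span a space of dimension at most $d$. Thus $w^{-1}G=v^{-1}G$. As any two elements of $T$ are orthogonal to a common non-zero element, the assertion follows.

The common space $w^{-1}G$ contains $\Gamma_1$, and it is the graph of $P:=b_g(w)^{-1}Ra_f(w)$. Since $G\subset\Gamma_2$, the pair $(P,R)$ is a morphism satisfying \eqref{PR}. It is non-zero, because $\rk(f-g)>d$ prevents $g$ from vanishing on $\Ker f$. So it is an isomorphism.
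\end{proof}

We set $J_{ff}:=0$, so that \eqref{PR} also holds for $g=f$.

\begin{lemma}\label{central}
For distinct $f,g\in\calZ$, the map $R_{fg}P_{gf}:B_f\to C_f$ is multiplication by an element of $Z(A_f)$.
\end{lemma}

\begin{proof}
Let $A$ be a special algebra and $\rho\in\End_{Z(A)}(A)$. If $\rho$ is central, set $\rho^*:=\rho$. If $\rho$ has a minimal polynomial $X^2-\alpha X+\beta$ over the center, set $\rho^*:=\alpha-\rho$. This partially defined operation is involutive and is preserved by isomorphisms of $\K$-algebras. Moreover,
$$(L_w^{-1}L_v)^*=L_{\bar v}L_{\bar w}^{-1}.$$
Indeed, the sum and the product of these two operators are central, and they are equal if $v\in Z(A)w$.

The space $T:=T_f\cap T_g$ is large in both $A_f$ and $A_g$. For $v,w\in T$ with $w\neq 0$, conjugation by $R_{fg}$ takes $a_g(v)a_g(w)^{-1}$ to $b_f(v)b_f(w)^{-1}$. By Lemma \ref{large}(a), it is therefore an isomorphism from $\End_{Z(A_g)}(A_g)$ onto $\End_{Z(A_f)}(A_f)$.

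Conjugation by $P_{gf}$ takes $\rho:=a_f(w)^{-1}a_f(v)$ to
$$b_g(w)^{-1}b_g(v)=\bigl(a_g(v)a_g(w)^{-1}\bigr)^*.$$
Conjugation by $R_{fg}$ takes this in turn to $\bigl(b_f(v)b_f(w)^{-1}\bigr)^*=\rho$. So $R_{fg}P_{gf}$ commutes with all these operators $\rho$, and Lemma \ref{large}(a) concludes the proof.
\end{proof}

\subsection{Enlarging the source and target spaces}

Fix distinct $f_1,f_2\in\calZ$. We use $1$ and $2$ as indices in place of $f_1$ and $f_2$.

\begin{claim}\label{cocycle}
For all $g,h\in\calZ$, one has $J_{hg}=J_{h1}J_{21}^{-1}J_{2g}+J_{h2}J_{12}^{-1}J_{1g}$.
\end{claim}

\begin{proof}
Both sides are morphisms $X^g\to Y^h$ over $T_1\cap T_2\cap T_g\cap T_h$. This space contains no element of $\calZ$, and its dimension is at least $d+1-3e>d/2$. So it suffices to show that the first components agree on one non-zero vector.

Since $\rk(f_1-f_2)\geq 2d-\delta$, the space $\Ker f_1+\Ker f_2$ has codimension at most $\delta$ in $U$. As $\rk i_g>\delta$, there is a vector $z=z_1+z_2\in\Ker g$ with $z_k\in\Ker f_k$ and $i_gz\neq 0$. By \eqref{PR},
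$$P_{h1}P_{21}^{-1}P_{2g}\,i_gz=P_{h1}P_{21}^{-1}f_2z_1=P_{h1}\,i_1z_1=hz_1.$$
The other term gives $hz_2$, and the sum is $hz=P_{hg}\,i_gz$.
\end{proof}

Set $A:=A_1$, so that $I_1\oplus B_1$ and $I_1\oplus C_1$ are both $A^2$. Define
$$\iota:U\to I_1\oplus B_1,\ \ x\mapsto(f_1x,\,P_{21}^{-1}f_2x),\qquad
\pi:I_1\oplus C_1\to V,\ \ (u,y)\mapsto u+R_{12}^{-1}y.$$
We have $\Ker\iota=\Ker f_1\cap\Ker f_2$ and $\im\pi=I_1+I_2$. So both maps have rank at least $2d-\delta$. For $g\in\calZ$, define
\begin{align*}
D_g&:B_g\to I_1\oplus B_1,& z&\mapsto(P_{1g}z,\ P_{21}^{-1}P_{2g}z),\\
E_g&:I_1\oplus B_1\to I_g,& (u,z)&\mapsto P_{g2}P_{12}^{-1}u+P_{g1}z,\\
F_g&:I_g\to I_1\oplus C_1,& v&\mapsto(R_{21}^{-1}R_{2g}v,\ R_{1g}v).
\end{align*}
The first component of Claim \ref{cocycle} reads $E_hD_g=P_{hg}$. For $z\in\Ker g$ we have $\iota z=D_gi_gz$, and hence $E_h\iota z=hz$. The kernels of the elements of $\calZ$ cover $\Omega$, so they span $U$. Therefore $E_h\iota=h$.

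Applying $p_h$ to the second component of Claim \ref{cocycle}, we find $v-\pi F_gv\in I_h$ for all $v\in I_g$ and $h\in\calZ$. By \eqref{nocommon}, $\pi F_gv=v$. We have proved that
\begin{equation}\label{lift}
g=\pi\,\widetilde g\,\iota,\qquad\text{where }\widetilde g:=F_gE_g.
\end{equation}

\subsection{The lifted operators are Hermitian}\label{hermitian}

Let $\calZ':=\calZ\setminus\{f_1,f_2\}$. This set still spans $\calS$, since it contains $f_x$ for all $x\in\Omega$ outside $\Ker f_1\cup\Ker f_2$. For $g\in\calZ'$, set $\gamma_g:=R_{1g}P_{g1}$. By Lemma \ref{central}, $\gamma_g\in Z(A)$.

Consider the map $c$ of Section \ref{tangent} at $f_1$. By \eqref{PR}, $c(g)=p_1\gamma_gi_1$. The map $\gamma\mapsto p_1\gamma\,i_1$ is injective on $Z(A)$, because $d>2\delta$. So the $\gamma_g$ span a $\K$-space of dimension $e$. By Lemma \ref{tangentlemma}(b), this space contains all the norms $N(w)$, and hence it contains $\L$. Consequently:
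\begin{equation}\label{et}
e\geq t;\quad e=t\text{ in type (O)};\quad\text{if $e=t$, then all the $\gamma_g$ lie in $\L$.}
\end{equation}

\begin{claim}\label{herm}
For every $g\in\calZ'$, there is an element $c_g\in A$ such that
$$\widetilde g(u,z)=\gamma_g\bigl(N(c_g)u+c_gz,\ \bar c_gu+z\bigr).$$
\end{claim}

\begin{proof}
The maps $P_{g1}$ and $R_{1g}$ are invertible. So there are $\K$-linear maps $\xi$ and $\eta$ such that
$$\widetilde g(u,z)=\bigl(\eta\gamma_g(\xi u+z),\ \gamma_g(\xi u+z)\bigr).$$
Since $E_gD_g=P_{gg}=0$ and $D_g$ is injective, we have $\Ker\widetilde g=\im D_g$. We also have $\im\widetilde g=\im F_g$.

Let $w\in T:=T_1\cap T_2\cap T_g$, viewed in $A$, and set $\widehat w(u,z):=(wz,\bar wu)$. As $J_{1g}$, $J_{2g}$ and $J_{21}$ are morphisms, $\widehat wD_g=F_g\,a_g(w)$. Thus $\widehat w$ maps $\Ker\widetilde g=\{(u,-\xi u)\}$ into $\im\widetilde g=\{(\eta y,y)\}$. This means that
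$$L_w\xi+\eta L_{\bar w}=0.$$
Now $\dim T\geq d+1-2e$, so $T$ is large in $A$, by \eqref{key} in type (R) and by \eqref{et} in type (O). Lemma \ref{large}(b) gives the result.
\end{proof}

Let $\widetilde\calS\subset\Herm(A)$ be the $\K$-span of the $\widetilde g$, for $g\in\calZ'$. By \eqref{lift}, and because $\delta<d/2$, the map $M\mapsto\pi M\iota$ is an isomorphism from $\widetilde\calS$ onto $\calS$. Let $\calM$ be the inverse image of $\calH$. Its non-zero elements have rank greater than $d$, so $\calM$ is non-singular. Its dimension is $n=d+e\geq d+t$.

If $e=t$, which is always so in type (O), then $\calM\subset\calT_A$ by \eqref{et} and Claim \ref{herm}. Thus $\calM$ is a standard model.

In type (R), it remains to check that $\widetilde\calS$ is LLD. If $x\in\Omega$ and $g=f_x\in\calZ'$, then $\widetilde g\,\iota x=F_g\,gx=0$. By density, every vector of $\im\iota$ is annihilated by a non-zero element of $\widetilde\calS$. These operators are $A$-linear. Every $A$-line of $A^2$ meets $\im\iota$ non-trivially, since $\delta<d$. Hence $\widetilde\calS$ is LLD.

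In all cases, $\calM$ is a model and $\calH=\pi\calM\iota$ is a $\delta$-compression of it.

\subsection{Completing the proof of Theorem \ref{main}}

Now let $\calH$ be as in Theorem \ref{main}. By (F2), $\calH$ is not LLD. We already know that (i) implies (ii).

Assume (iii), and let $\calM'\subset\Herm(A)$ be an LLD space of which $\calM$ is a hyperplane. Each non-zero vector of $A^2$ is annihilated by an element of $\calM'\setminus\calM$, so $\calM'\subset\calR(\calM)$. Hence $\pi\calM'\iota\subset\calR(\calH)$. The space $\pi\calM'\iota$ is LLD, so it is not contained in $\calH$. This proves (i).

Assume (ii), with $\K$ infinite. Choose a minimal LLD subspace $\calS_0$ of the given LLD space. It is not contained in $\calH$, so $\calH_0:=\calS_0\cap\calH$ is a hyperplane of it. Moreover, $\mrk\calH_0\geq\mrk\calH>\frac74\dim\calH_0$. By Section \ref{hermitian}, $\calH_0$ is a $(2d-\mrk\calH_0)$-compression of a model with the required properties. It is then also a $\delta$-compression for $\delta:=2d-\mrk\calH$. Finally, $\delta<2d-7n/4<d/4$.

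To finish, we show that (ii) cannot hold when $\K$ is finite. By (F3), it would still hold over $\K(X)$. The minimal rank does not drop under this extension: rescale a non-zero element of $\K(X)\otimes\calH$ so that it is polynomial and non-zero at $X=0$, and specialize. So there would be a special algebra $(A,\L)$ over $\K(X)$. Type (O) is impossible, because quadratic forms in more than four variables over a finite extension of $\K(X)$ are isotropic \cite{Lang}. Type (R) is impossible too. There $A$ would be a function field in one variable over a finite field, so it would have degree $2$ over its subfield of squares. \qed

\section{Optimal bounds}\label{last}

\subsection{The exact value of the greatest minimal rank}

\begin{proof}[Proof of Corollary \ref{exact}]
Let $\calH$ be non-reflexive, with $\mrk\calH>7n/4$. Theorem \ref{main} gives integers $k\geq 3$ and $t\geq 1$ such that $(2^k+1)t\leq n$ and $\mrk\calH\leq 2^{k+1}t$. Moreover, $k=3$ if $p\neq 2$. This is the upper bound.

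For the lower bound, we restrict scalars in the examples of \cite[Section 5.2]{LLD1}. Take $k\geq 3$, with $k=3$ if $p\neq 2$, and $t\geq 1$ with $(2^k+1)t\leq n$. If $p\neq 2$, let $A_0$ be an octonion division algebra over some field $F$ of characteristic $p$; one exists over any rational function field in three variables. If $p=2$, let $A_0:=\F_2(X_1,\dots,X_k)$ and $F:=\F_2(X_1^2,\dots,X_k^2)$. Set
$$\L:=F(X,Y),\qquad\K:=F(X^t,Y),\qquad A:=A_0\otimes_F\L.$$
The form $N$ stays anisotropic over $F(X)$ and over $\L$, and its non-zero values on $A$ have even degree in $Y$. Hence the operators
$$(u,z)\mapsto(\lambda Yu+cz,\ \bar cu+\lambda z),\qquad\lambda\in\L,\ c\in A,$$
form a non-singular $\L$-hyperplane of the LLD space $\calT_A$. So its reflexive closure contains $\calT_A$. Over $\K$, this is a non-reflexive space of dimension $(2^k+1)t$ and minimal rank $2^{k+1}t$.

To reach dimension $n$, take its block-diagonal direct sum with any space of the missing dimension whose non-zero elements have rank at least $2^{k+1}t$. The sum is still non-reflexive. Hence $\mu_p(n)\geq m_p(n)$.

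Finally, $16\lfloor n/9\rfloor\geq 16(n-8)/9\geq 7n/4$ for $n\geq 512$, and $m_2(n)\geq 32(n-16)/17\geq 7n/4$ for $n\geq 228$.
\end{proof}

\subsection{The case of small finite fields}

\begin{proof}[Proof of Theorem \ref{finite}(a)]
Let $E:=\F_{2^{n-1}}$. Since $w\mapsto w^2$ is $\F_2$-linear, the matrices
$$\begin{bmatrix}\lambda&w\\ w&w^2+\lambda\end{bmatrix},\qquad\lambda\in\F_2,\ w\in E,$$
form an $n$-dimensional $\F_2$-space $\calH$ of operators on $E^2$. The determinant is $w^2$ if $\lambda=0$, and $1$ if $\lambda=1$. So $\calH$ is non-singular, hence reduced, and $\mrk\calH=2n-2$.

The matrix $g:=\left[\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right]$ is not in $\calH$, and it annihilates $E\cdot(1,0)$. For each $w\in E$, the coset $g+\calH$ contains $\left[\begin{smallmatrix}1&w\\ w&w^2\end{smallmatrix}\right]$, which annihilates $E\cdot(w,1)$. These lines cover $E^2$. Hence $g\in\calR(\calH)$.
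\end{proof}

For (b), we combine the counting method of \cite{MSPJM,Finite} with a bound on caps, that is, sets without three collinear points. Let $q\geq 3$, and let $c_kq^k$ be the greatest size of a cap in $\F_q^k$. It is known that $c_k$ is non-increasing, that $c_3=1/q$, and that $c_k\leq(q^{-k}+c_{k-1})/(1+c_{k-1})$ for $k\geq 3$ \cite{BE}. Hence
\begin{equation}\label{cap}
c_n\leq(q^2-q+1)/q^3\qquad(n\geq 4).
\end{equation}

\begin{proof}[Proof of Theorem \ref{finite}(b)]
Let $\K=\F_q$ with $q\geq 3$. Assume that $\mrk\calH\geq 2n-2$, and choose $g\in\calR(\calH)\setminus\calH$. The kernels of the elements of $g+\calH$ cover the source space, so
$$\Sigma:=\sum_{f\in g+\calH}q^{-\rk f}\geq 1.$$
Choose an element of $g+\calH$ with least rank $r\geq 1$. All the others have rank at least $2n-2-r$. If $r\leq n-3$, then $\Sigma\leq q^{-r}+q^{r+2-n}\leq 2/q<1$. So all ranks are at least $n-2$, and at most one equals $n-2$.

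Let $f_1,f_2,f_3$ be distinct points of $g+\calH$ on a line with direction $h\in\calH$. Restrict the source and project the target so that $h$ becomes the identity matrix of size $\rk h$. The kernels of the three resulting matrices are then eigenspaces of one matrix for distinct eigenvalues. Therefore
$$\rk f_1+\rk f_2+\rk f_3\geq 2\rk h\geq 4n-4>3(n+1).$$
Thus the elements of $g+\calH$ with rank at most $n+1$ form a cap. By \eqref{cap},
$$\Sigma\leq q^{2-n}+c_nq^n\cdot q^{1-n}+q^n\cdot q^{-n-2}\leq 1-\frac1q+\frac2{q^2}+q^{2-n}<1.$$
This contradiction completes the proof.
\end{proof}

\end{document}
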